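# Fitting ideals of Selmer groups of core rank 0 via one or two Kolyvagin primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Selmer structure of core rank zero, Angurel showed that the localisation of an auxiliary Kolyvagin system computes enough Fitting ideals of the Selmer group to determine it up to isomorphism. We give a shorter proof. Global reciprocity and a $2\times2$ determinant show that the largest cyclic factors of a Selmer group can be split off exactly: either one factor with one prime, or two equal factors with two primes. The same matrix treats the non-self-dual case, where we remove a hypothesis on the Galois image.

**Contents.** 1. Introduction. 2. Galois cohomology. 3. Kolyvagin systems. 4. Selmer group of an elliptic curve.

## 1. Introduction

Kolyvagin's method bounds a Selmer group by means of cohomology classes that ramify at well-chosen auxiliary primes. B. Mazur and K. Rubin [MR04] organised such classes into Kolyvagin systems. They showed that, in core rank one, a primitive system determines the dual Selmer group up to isomorphism. Higher core ranks were treated in [MR16] and [BSS].

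The classical Selmer group of an elliptic curve has core rank zero, where every Kolyvagin system vanishes. Its structure was nevertheless expressed through modular symbols by M. Kurihara [Kur14] and, under weaker hypotheses, by C.-H. Kim [Kim]. For general representations, R. Sakamoto [Sak21] constructed ideals contained in the Fitting ideals, with equality at the index $0$. A. Angurel [Ang] then proved equality at enough indices to recover the group, and his theorem is the subject of this article. For self-dual representations, Kurihara and Sakamoto [KS] have since obtained a structure theorem that involves only finitely many elements.

We first fix some notation. Let $R$ be a complete principal local ring with maximal ideal $\mathfrak m$, and let $T$ be a representation of $G_{\mathbb Q}$ over $R$. Let $\mathcal F$ be a Selmer structure of core rank zero on $T$, and put
$$X=H^1_{\mathcal F^*}(\mathbb Q,T^*)^\vee .$$
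Relaxing $\mathcal F$ at a suitable prime $q$ gives a structure of core rank one, with a primitive Kolyvagin system $(\kappa_n)$. The singular part of $\kappa_n$ at $q$ is a scalar $\delta_n$. Let $\Theta_i$ be the ideal generated by those $\delta_n$ for which $n$ has exactly $i$ prime factors.

**Theorem 1.1** ([Ang, Theorem 1.1]; see Theorem 3.4). *Assume (H1)–(H8) of §2.2. Then $\Theta_i\subset\operatorname{Fitt}_i(X)$ for every $i\ge0$. Equality holds if $i=\operatorname{rank}_RX$, and also if $\Theta_{i-1}\ne\operatorname{Fitt}_{i-1}(X)$.*

The proof in [Ang] adds one prime at a time. Each prime removes a cyclic factor but may enlarge the next one by an unknown amount. This error is controlled by comparing different quotients of $T$, and is carried through the induction.

We work with one quotient of $T$, and no error arises. Reciprocity attaches an element $b(\ell,\ell')\in R/\mathfrak m$ to each pair of Kolyvagin primes. Any set of primes on which the matrix $b$ is invertible splits off that many largest cyclic factors (Lemma 2.5). The Chebotarev theorem gives two primes whose off-diagonal entries are non-zero. Then either the first diagonal entry or the $2\times2$ determinant is non-zero (Proposition 2.6). Iterating, we obtain equality along a sequence of indices with steps of size one or two, which proves the theorem.

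When $T$ is not residually self-dual, the rows and columns of $b$ can be chosen independently. This replaces the separate argument of [Ang, §3.6], which passes through core rank two.

**Theorem 1.2** (see Theorem 3.7). *Assume (H1)–(H8) and $\operatorname{Hom}_{\mathbb F_p[G_{\mathbb Q}]}(T/\mathfrak mT,T^*[\mathfrak m])=0$. Then $\Theta_i=\operatorname{Fitt}_i(X)$ for every $i\geq 0$, except possibly when $X=0$ and $i=1$.*

**Remark 1.3.** This supplement is [Ang, Theorem 1.3] without its additional hypothesis on the Galois image. It is stated there with no exception, but the argument given covers only the indices up to the number of generators of $X$. We leave the case $X=0$, $i=1$ open (Remark 3.10). That case plays no part in determining $X$, since $\Theta_0=R$ already shows that $X=0$.

Several ideas come from earlier work. Using two auxiliary primes, because a class cannot be controlled at its own prime, goes back to Ramakrishna [Ram00] and Khare–Larsen–Ramakrishna [KLR05]. Matrices of local values of auxiliary classes appear in [Kur14]. The entries of $b$ are built like values of the Cassels–Tate pairing [Fla90], although we use no property of that pairing. The choice between a diagonal entry and a $2\times2$ block is the classical step in decomposing a bilinear form.

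In §2 we recall the standard facts on Selmer structures and prove the splitting result. Theorem 1.1 is proven in §3.3 and Theorem 1.2 in §3.4. In §4 we indicate how the application to elliptic curves in [Ang] uses them, and give an example.

## 2. Galois cohomology

### 2.1. Local Galois cohomology

Throughout, $R$ is a complete discrete valuation ring or an artinian principal local ring. Its maximal ideal is $\mathfrak m=(\pi)$, and its residue field $\mathbb F$ is finite of characteristic $p>2$. We put $\mathfrak m^\infty=0$. The module $T$ is free of finite rank over $R$, with a continuous action of $G_{\mathbb Q}$ unramified at almost all primes. Write
$$T^*=\operatorname{Hom}(T,\mu_{p^\infty}),\qquad T_j=T/\mathfrak m^jT,\qquad T_j^*=T^*[\mathfrak m^j].$$
Let $\mathcal P_j$ be the set of primes $\ell\equiv1\pmod{p^j}$ at which $T$ is unramified and $T_j/(\mathrm{Frob}_\ell-1)T_j\cong R/\mathfrak m^j$.

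A *level* is a finite integer $k$ with $1\le k\le\operatorname{length}R$. We fix a level and put $A=R/\mathfrak m^k$. After choosing an isomorphism $A^\vee\cong A$, we regard the local Tate pairings between $T_k$ and $T_k^*$ as perfect $A$-valued pairings.

Let $\ell\in\mathcal P_k$. Each of $H^1(\mathbb Q_\ell,T_k)$ and $H^1(\mathbb Q_\ell,T_k^*)$ is the direct sum of its finite and transverse submodules, which are free of rank one over $A$. The two finite submodules are exact annihilators of each other, and so are the two transverse ones [MR04, §1.2 and Proposition 1.3.2]. On both groups we may therefore choose a finite coordinate $f_\ell$ and a transverse coordinate $s_\ell$ such that
$$\langle x,y\rangle_\ell=f_\ell(x)s_\ell(y)+s_\ell(x)f_\ell(y).\tag{1}$$
A class is finite when $s_\ell$ vanishes on it, and transverse when $f_\ell$ does. We apply these coordinates to global classes through localisation.

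### 2.2. Selmer structures

Let $\mathcal F$ be a Selmer structure on $T$, with finite set of places $\Sigma(\mathcal F)$, and let $\mathcal F^*$ be its dual [MR04, §§2.1, 2.3]. Let $\mathcal P$ be a set of primes and $F/\mathbb Q$ a finite Galois extension, and put $\Omega=F(T,\mu_{p^\infty})$. We assume the following hypotheses, numbered as in [Ang].

- **(H1)** $T_1$ is an absolutely irreducible $\mathbb F[G_{\mathbb Q}]$-module.
- **(H2)** $H^1(\Omega/\mathbb Q,T_1)=H^1(\Omega/\mathbb Q,T_1^*)=0$.
- **(H3)** Some $\tau\in G_{\mathbb Q}$ fixes $F(\mu_{p^\infty})$ and satisfies $T/(\tau-1)T\cong R$.
- **(H4)** Either $p\ge5$ or $\operatorname{Hom}_{\mathbb F_p[G_{\mathbb Q}]}(T_1,T_1^*)=0$.
- **(H5)** For some prime $q$, which we include in $\Sigma(\mathcal F)$, we have $H^1(\mathbb Q_q,T)/H^1_{\mathcal F}(\mathbb Q_q,T)\cong R$ and $H^2(\mathbb Q_q,T)=0$.
- **(H6)** $\mathcal F$ is cartesian on the quotients of $T$ [MR04, Definition 1.1.4].
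- **(H7)** $\mathcal F$ has core rank zero.
- **(H8)** $\mathcal P\subset\mathcal P_1\setminus\Sigma(\mathcal F)$. For some $t$, the set $\mathcal P$ contains every prime of $\mathcal P_t\setminus\Sigma(\mathcal F)$ that splits completely in $F$.

**Remark 2.1.** In [Ang] the field $F$ appears only in (H8), subject to $F\cap\mathbb Q(T_t)=\mathbb Q$, and the Chebotarev statement [MR04, Proposition 3.6.1] is then applied to $\mathcal P$. We have written into (H2) and (H3) the compatibility with $F$ that justifies this step. It is automatic if $F\cap\mathbb Q(T,\mu_{p^\infty})=\mathbb Q$, and it holds in the application made in [Ang]. Nothing is lost, since our proof of Theorem 1.1 uses $F$ only through Proposition 2.4, a special case of that Chebotarev statement.

Let $\mathcal N_k$ be the set of square-free products of primes in $\mathcal P\cap\mathcal P_k$, and let $\nu(n)$ be the number of prime factors of $n$. The structure $\mathcal F^a(n)$ has no condition at the primes dividing $a$ and the transverse condition at those dividing $n$. It agrees with $\mathcal F$ elsewhere. For $an\in\mathcal N_k$ put
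$$S^a(n)=H^1_{\mathcal F^a(n)}(\mathbb Q,T_k),\qquad D^a(n)=H^1_{(\mathcal F^*)^a(n)}(\mathbb Q,T_k^*),$$
omitting $a$ when it is $1$. We use three standard facts: global duality, the core rank theorem and the Chebotarev theorem.

**Proposition 2.2** (Poitou–Tate; [MR04, Theorem 2.3.4]).

(a) *Any $x\in H^1(\mathbb Q,T_k)$ and $y\in H^1(\mathbb Q,T_k^*)$ satisfy the reciprocity law $\sum_v\langle x,y\rangle_v=0$.*

(b) *Let $\mathcal G$ be a Selmer structure on $T_k$ and $\ell$ a prime. The image of $H^1_{\mathcal G^\ell}(\mathbb Q,T_k)$ in $H^1(\mathbb Q_\ell,T_k)/H^1_{\mathcal G}(\mathbb Q_\ell,T_k)$ is the exact annihilator of $\operatorname{loc}_\ell H^1_{\mathcal G^*}(\mathbb Q,T_k^*)$. The same holds with $T_k$ and $T_k^*$ exchanged.*

**Proposition 2.3** ([MR04, Lemma 3.5.3 and Theorem 4.1.5]; see also [BSS, Corollary 3.8] and [Sak18, Corollary 3.21]).

(a) *We have $D(1)=H^1_{\mathcal F^*}(\mathbb Q,T^*)[\mathfrak m^k]\cong X/\mathfrak m^kX$. Lowering the level to $j$ replaces $D(n)$ by $D(n)[\mathfrak m^j]$.*

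(b) *For $n\in\mathcal N_k$ we have $S(n)\cong D(n)$. If $\ell$ is a prime with $n\ell\in\mathcal N_k$, then $S^\ell(n)$ and $D^\ell(n)$ each contain a copy of $A$.*

Part (b) is the core rank theorem for $\mathcal F(n)$ and for its relaxed and strict modifications at $\ell$. Their core ranks are $0$, $1$ and $-1$.

Put $L=F(T_j,\mu_{p^j})$ with $j=\max\{k,t\}$. Let $\mathcal Q$ be the set of primes outside $\Sigma(\mathcal F)$ that are unramified in $L$ and have Frobenius conjugate to $\tau$ there. Then $\mathcal Q\subset\mathcal P\cap\mathcal P_k$.

**Proposition 2.4** (cf. [MR04, Proposition 3.6.1]). *Let $x\in H^1(\mathbb Q,T_k)$ and $y\in H^1(\mathbb Q,T_k^*)$ be non-zero. Then infinitely many $\ell\in\mathcal Q$ satisfy $f_\ell(x)\ne0$ and $f_\ell(y)\ne0$.*

*Proof.* We recall the usual argument, to allow for $F$. The statements made about $T$ also hold for $T^*$.

Since $\Omega$ contains the cyclotomic $\mathbb Z_p$-extension, (H1) and (H2) give $T_1^{G_{\mathbb Q}}=0$. Hence $H^1(\mathbb Q,T_k)[\mathfrak m]=H^1(\mathbb Q,T_1)$. Let $c$ be a cocycle with values in $T_1$, and let $\gamma\in G_L$. Suppose that $\ell\in\mathcal Q$ is unramified in the field cut out by $c|_{G_L}$, with Frobenius conjugate to $\gamma\tau$. The finite cohomology of $T_1$ at $\ell$ injects into that of $T_k$, so
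$$f_\ell(c)=0\iff c(\gamma)+c(\tau)\in(\tau-1)T_1.\tag{2}$$

If the class of $c$ is non-zero, then $c(G_L)$ is non-zero by (H2), and it spans $T_1$ by (H1). The elements $\gamma$ satisfying the condition in (2) therefore lie in one coset of a subgroup of index at least $p$. Two such cosets cannot cover $G_L$, as $p>2$. Apply this to non-zero multiples of $x$ and $y$ killed by $\mathfrak m$, and use the Chebotarev theorem. ∎

### 2.3. Splitting off cyclic factors

The next two statements are the core of the argument.

**Lemma 2.5.** *Let $nd\in\mathcal N_k$ and $0\le e\le k$. For each prime $\ell\mid d$, let $x_\ell\in S^\ell(n)$ and $y_\ell\in D^\ell(n)$, with $s_\ell(x_\ell)=\pi^e$. Suppose that the matrices $(f_\ell(x_{\ell'}))_{\ell,\ell'\mid d}$ and $(f_\ell(y_{\ell'}))_{\ell,\ell'\mid d}$ are invertible. Then*
$$S(n)\cong S(nd)\oplus(R/\mathfrak m^e)^{\nu(d)}.\tag{3}$$

*Proof.* The maps $f_d=(f_\ell)_{\ell\mid d}$ and $s_d=(s_\ell)_{\ell\mid d}$ from $S^d(n)$ to $A^{\nu(d)}$ have kernels $S(nd)$ and $S(n)$ respectively. Since the first matrix is invertible, the $x_\ell$ are a basis of a free $A$-module $V$, and $S^d(n)=S(nd)\oplus V$.

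Let $z\in S(nd)$. By (1), reciprocity for $z$ and $y_{\ell'}$ reads
$$\sum_{\ell\mid d}s_\ell(z)f_\ell(y_{\ell'})=0 .$$
Since the second matrix is invertible, $s_d(z)=0$. On $V$, the map $s_d$ is multiplication by $\pi^e$ in the basis $(x_\ell)$. Hence $S(n)=\ker s_d=S(nd)\oplus V[\mathfrak m^e]$. ∎

**Proposition 2.6.** *Let $n\in\mathcal N_k$, and let $e\geq 0$ be the least integer with $\pi^eS(n)=0$. Then (3) holds for some $d$ with $nd\in\mathcal N_k$ and $\nu(d)\in\{1,2\}$. If $e=k$, we can take $\nu(d)=1$.*

*Proof.* All primes below lie in $\mathcal Q$ and do not divide $n$. Recall that $D(n)\cong S(n)$. For every $\ell$, the ideals $f_\ell(S(n))$ and $f_\ell(D(n))$ are contained in $\pi^{k-e}A$. Choose $\ell_1$ for which both are equal to $\pi^{k-e}A$. Any prime will do if $e=0$. Otherwise, apply Proposition 2.4 to non-zero elements of $\pi^{e-1}S(n)$ and $\pi^{e-1}D(n)$.

If $e=k$, there are classes in $S(n)$ and $D(n)$ on which $f_{\ell_1}$ takes the value $1$. As $\pi^e=0$ in $A$, Lemma 2.5 applies to them with $d=\ell_1$.

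Suppose that $e<k$. By Proposition 2.2(b), the ideals $s_\ell(S^\ell(n))$ and $s_\ell(D^\ell(n))$ contain $\pi^eA$, with equality when $\ell=\ell_1$. For every $\ell$, choose
$$x_\ell\in S^\ell(n),\qquad y_\ell\in D^\ell(n),\qquad s_\ell(x_\ell)=s_\ell(y_\ell)=\pi^e .$$
By (1), reciprocity for $x_{\ell'}$ and $y_\ell$ gives $\pi^e\bigl(f_\ell(x_{\ell'})+f_{\ell'}(y_\ell)\bigr)=0$, whether or not $\ell=\ell'$. Since $e<k$, we may define $b(\ell,\ell')\in\mathbb F$ by
$$b(\ell,\ell')\equiv f_\ell(x_{\ell'})\equiv-f_{\ell'}(y_\ell)\pmod{\mathfrak m}.\tag{4}$$
By Lemma 2.5, the isomorphism (3) holds whenever $(b(\ell,\ell'))_{\ell,\ell'\mid d}$ is invertible.

The module $S^{\ell_1}(n)=S(n)+Ax_{\ell_1}$ contains a copy of $A$ by Proposition 2.3(b), whereas $\pi^{k-1}S(n)=0$. Hence $\pi^{k-1}x_{\ell_1}\ne0$, and likewise $\pi^{k-1}y_{\ell_1}\ne0$. Proposition 2.4, applied to these two classes, gives $\ell_2\ne\ell_1$ with
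$$b(\ell_2,\ell_1)\ne0,\qquad b(\ell_1,\ell_2)\ne0 .$$
If $b(\ell_1,\ell_1)\ne0$, take $d=\ell_1$. Otherwise take $d=\ell_1\ell_2$, for which the determinant is $-b(\ell_1,\ell_2)b(\ell_2,\ell_1)\ne0$. ∎

## 3. Kolyvagin systems

### 3.1. General theory

The group $G_{\mathbb Q_q}$ has cohomological dimension two, so (H5) gives $H^2(\mathbb Q_q,T_j)=0$ for all $j$. Hence $H^1(\mathbb Q_q,T_k)=H^1(\mathbb Q_q,T)\otimes_RA$, and
$$H^1(\mathbb Q_q,T_k)/H^1_{\mathcal F}(\mathbb Q_q,T_k)\cong A,\tag{5}$$
compatibly as $k$ varies. In particular $\mathcal F^q$ imposes no condition at $q$ at any level. It is therefore cartesian, and it has core rank one by (5) and Proposition 2.2(b).

For a square-free product $n$ of primes in $\mathcal P_1$, let $k_n$ be the supremum of the levels $k$ such that all prime factors of $n$ lie in $\mathcal P_k$. Fix generators of the groups $\operatorname{Gal}(\mathbb Q(\mu_\ell)/\mathbb Q)$. A *Kolyvagin system* for $(T,\mathcal F^q,\mathcal P)$ is then a family
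$$\kappa_n\in H^1_{\mathcal F^q(n)}(\mathbb Q,T_{k_n})\qquad(n\in\mathcal N_1)$$
satisfying the finite-singular relations of [MR04, §3.1]. As in [Ang], it is *primitive* if it generates the $R$-module of all such systems.

We need one result from the theory in core rank one.

**Theorem 3.1** (Mazur–Rubin [MR04, Theorem 4.4.1, Corollary 4.5.2 and Theorem 5.2.10]). *There is a Kolyvagin system $\kappa^0$ for $(T,\mathcal F^q,\mathcal P_1\setminus\Sigma(\mathcal F))$ with the following property. For every $n$ and every level $k\le k_n$, the image of $\kappa^0_n$ generates*
$$\mathfrak m^{\mu}H^1_{\mathcal F^q(n)}(\mathbb Q,T_k),\qquad\text{where }\ \mu=\operatorname{length}H^1_{\mathcal F^q(n)^*}(\mathbb Q,T_k^*).$$

### 3.2. Localisation of Kolyvagin systems

Fix a primitive Kolyvagin system $\kappa$ for $(T,\mathcal F^q,\mathcal P)$.

**Definition 3.2.** Let $\delta_n\in R/\mathfrak m^{k_n}$ be the image of $\operatorname{loc}_q\kappa_n$ under (5), or under (H5) if $k_n=\infty$. Let $\operatorname{ord}\delta_n$ be its valuation, with $\operatorname{ord}0=\infty$. Put
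$$\partial_i=\min\{\operatorname{ord}\delta_n:\ n\in\mathcal N_1,\ \nu(n)=i\},\qquad\Theta_i=\mathfrak m^{\partial_i}.$$

Versions of the next lemma appear in [Sak21], [Kim, §5] and [Ang, §3.4].

**Lemma 3.3.** *For $n\in\mathcal N_k$ we have $\delta_nA=\mathfrak m^{\lambda}A$, where $\lambda=\operatorname{length}S(n)$.*

*Proof.* Consider first $\kappa^0$ in place of $\kappa$. The module $D(n)$ has length $\lambda$, and the kernel of $\operatorname{loc}_q$ on it has length $\mu$. By Proposition 2.2(b), the image of $H^1_{\mathcal F^q(n)}(\mathbb Q,T_k)$ in (5) is $\mathfrak m^{\lambda-\mu}A$. By Theorem 3.1, the image of $\kappa^0_n$ generates $\mathfrak m^\lambda A$.

The restriction of $\kappa^0$ to $\mathcal P$ equals $u\kappa$ for some $u\in R$. Repeated use of Proposition 2.6 gives an $n$ with $S(n)=0$. For this $n$, we have just shown that $u\delta_n$ is a unit. Hence $u$ is a unit. ∎

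### 3.3. Fitting ideals in core rank zero

Write a finitely generated $R$-module as $Y\cong\bigoplus_{j\ge1}R/\mathfrak m^{e_j(Y)}$, where
$$\operatorname{length}R\ge e_1(Y)\ge e_2(Y)\ge\cdots$$
and almost all terms are zero. Put $e_j=e_j(X)$. The rank $r$ of $X$ is the number of $j$ with $e_j=\operatorname{length}R$, and
$$\operatorname{Fitt}_i(X)=\mathfrak m^{m_i},\qquad m_i=\sum_{j>i}e_j .$$

The following theorem contains Theorem 1.1, together with the third criterion for equality given in [Ang, §3.5]. Its proof closes this subsection.

**Theorem 3.4.** *For every $i\ge0$ we have $\Theta_i\subset\operatorname{Fitt}_i(X)$. If this inclusion is strict, then*
$$i>r,\qquad e_i=e_{i+1},\qquad\Theta_{i-1}=\operatorname{Fitt}_{i-1}(X),\qquad\Theta_{i+1}=\operatorname{Fitt}_{i+1}(X).\tag{6}$$
*In particular, $\Theta_i=\operatorname{Fitt}_i(X)$ in each of the following cases.*

(i) $i=r$.

(ii) $\Theta_{i-1}\ne\operatorname{Fitt}_{i-1}(X)$.

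(iii) *There is an $n$ with $\nu(n)=i-1$ and $\Theta_{i-1}=\mathfrak m^{\operatorname{ord}\delta_n}$ such that $e_1(S(n))>e_2(S(n))$ at some level $k\le k_n$. If $R$ is artinian, we require $\delta_n\ne0$.*

The last proviso is not written in [Ang], but Example 4.1 shows that (iii) is false without it.

**Corollary 3.5.** *If $R$ is a discrete valuation ring, then $m_i=\min\{\partial_i,(\partial_{i-1}+\partial_{i+1})/2\}$, where $\partial_{-1}=\infty$. Thus the ideals $\Theta_i$ determine $X$.*

*Proof.* We have $m_i\le\partial_i$, with equality for $i=0$. For $i\geq1$ we have $2m_i\le m_{i-1}+m_{i+1}\le\partial_{i-1}+\partial_{i+1}$. If $m_i\ne\partial_i$, both of these inequalities are equalities by (6). ∎

The inclusion in Theorem 3.4 comes from an elementary bound.

**Lemma 3.6.** *For $n\in\mathcal N_k$ and $j\ge1$ we have $e_j(S(n))\ge\min\{e_{j+\nu(n)},k\}$.*

*Proof.* The minimal number of generators of $\pi^aY$ is $\#\{j:e_j(Y)>a\}$, and it cannot increase when $Y$ is replaced by a submodule. Let $N\subset S(n)$ be the kernel of $(f_\ell)_{\ell\mid n}:S(1)\to A^{\nu(n)}$. Then $S(1)/N$ is generated by $\nu(n)$ elements, and so is its quotient $\pi^aS(1)/\pi^aN$. Hence, for every $a\geq0$,
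$$\#\{j:e_j(S(n))>a\}\ge\#\{j:e_j(S(1))>a\}-\nu(n).$$
The lemma follows, since $S(1)\cong X/\mathfrak m^kX$. ∎

*Proof of Theorem 3.4.* Let $\nu(n)=i$ and $\delta_n\ne0$. Choose a level with $\operatorname{ord}\delta_n<k\le k_n$. Lemmas 3.3 and 3.6 give
$$k>\operatorname{ord}\delta_n=\operatorname{length}S(n)\ge\min\{m_i,k\}.$$
Thus $\operatorname{ord}\delta_n\ge m_i$, which proves the inclusion.

Now take $k=\operatorname{length}R$ if $R$ is artinian, and any $k>m_r$ otherwise. Start from $n=1$ and apply Proposition 2.6 indefinitely, replacing $n$ by $nd$ each time. Each step removes the $\nu(d)$ largest invariants, so every $n$ that we reach satisfies
$$S(n)\cong\bigoplus_{j>\nu(n)}R/\mathfrak m^{\min\{e_j,k\}}.$$
Equality holds at the index $i=\nu(n)$. This is clear if $\operatorname{Fitt}_i(X)=0$. Otherwise $m_i<k$, and Lemma 3.3 gives $\operatorname{ord}\delta_n=m_i$.

An index $i$ at which the inclusion is strict must therefore be skipped by a step from $i-1$ to $i+1$. Equality then holds at $i-1$ and at $i+1$. A step with two primes is needed only when the exponent $\min\{e_i,k\}$ is less than $k$, so $i>r$. It removes two equal invariants, so $e_i=e_{i+1}$. This proves (6), and with it (i) and (ii).

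Finally, suppose that $n$ is as in (iii) and that (6) holds. Then $\Theta_{i-1}=\operatorname{Fitt}_{i-1}(X)$ is non-zero: by assumption if $R$ is artinian, and because $i-1\ge r$ otherwise. So $\operatorname{ord}\delta_n=m_{i-1}<k_n$. At every level with $m_{i-1}<k\le k_n$, the module $S(n)$ has length $m_{i-1}$. All the inequalities of Lemma 3.6 are then equalities, and
$$e_1(S(n))=e_i=e_{i+1}=e_2(S(n)).$$
By Proposition 2.3, the two largest invariants also agree at every lower level. This contradicts (iii). ∎

### 3.4. Non-self-dual case

In this subsection we assume in addition:

- **(N1)** $\operatorname{Hom}_{\mathbb F_p[G_{\mathbb Q}]}(T_1,T_1^*)=0$.

**Theorem 3.7.** *Let $g=\dim_{\mathbb F}X/\mathfrak mX$. Then $\Theta_i=\operatorname{Fitt}_i(X)$ whenever $(g,i)\ne(0,1)$.*

We first record a variant of [MR04, Proposition 3.6.2] that needs no further hypothesis on the Galois image.

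**Lemma 3.8.** *Let $C\subset H^1(\mathbb Q,T_1)$ and $C^*\subset H^1(\mathbb Q,T_1^*)$ be finite subspaces.*

(a) *Let $\ell',\ell''\in\mathcal Q$ be primes at which all these classes are unramified. For infinitely many $\ell\in\mathcal Q$, the map $f_\ell$ has the same kernel as $f_{\ell'}$ on $C$ and the same kernel as $f_{\ell''}$ on $C^*$.*

(b) *Infinitely many $\ell\in\mathcal Q$ satisfy $f_\ell(C)=0$.*

*Proof.* The socles of $T_1$ and $T_1^*$ over $\mathbb F_p[G_{\mathbb Q}]$ are stable under $\mathbb F$. By (H1), both modules are therefore semisimple over $\mathbb F_p[G_{\mathbb Q}]$. Let $\xi:G_{\mathbb Q}\to T_1^{\dim C}$ be a cocycle whose components represent a basis of $C$. Then $U=\xi(G_L)$ is an $\mathbb F_p[G_{\mathbb Q}]$-submodule. Define $\xi^*$ and $U^*$ from $C^*$ in the same way.

(a) By (N1), the modules $U$ and $U^*$ have no common non-zero quotient. Hence $(\xi,\xi^*):G_L\to U\times U^*$ is surjective. Let $\gamma'\tau$ and $\gamma''\tau$ be Frobenius elements at $\ell'$ and $\ell''$, with $\gamma',\gamma''\in G_L$. Choose $\gamma\in G_L$ with $\xi(\gamma)=\xi(\gamma')$ and $\xi^*(\gamma)=\xi^*(\gamma'')$. By (2), the primes with Frobenius conjugate to $\gamma\tau$ have the required kernels.

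(b) Choose a complement $U'$ of $U$. The $U'$-component of $\xi$ vanishes on $G_L$, so it is a coboundary by (H2). After subtracting it, we have $\xi(\tau)\in U$. Choose $\gamma\in G_L$ with $\xi(\gamma)=-\xi(\tau)$, and use (2) again. ∎

As in [Ang, §3.6], we now choose a prime that copies the kernel of an auxiliary one.

**Lemma 3.9.** *In Proposition 2.6 we can take $\nu(d)=1$ whenever $e>0$.*

*Proof.* We may assume $0<e<k$, and we keep the notation of that proof. Since $e>0$, we have $\pi^{k-1}x_{\ell'}\in S(n)[\mathfrak m]$ and $\pi^{k-1}y_\ell\in D(n)[\mathfrak m]$. By (4), the vanishing of $b(\ell,\ell')$ therefore depends on $\ell$ only through the kernel of $f_\ell$ on $S(n)[\mathfrak m]$. It depends on $\ell'$ only through the kernel of $f_{\ell'}$ on $D(n)[\mathfrak m]$.

By Lemma 3.8(a), some $\ell\nmid n$ shares the first kernel with $\ell_2$ and the second with $\ell_1$. From $b(\ell_2,\ell_1)\ne0$ we obtain $b(\ell,\ell_1)\ne0$, and then $b(\ell,\ell)\ne0$. Take $d=\ell$. ∎

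*Proof of Theorem 3.7.* By Lemma 3.9, the first $g$ steps in the proof of Theorem 3.4 can be made with one prime each. This gives equality for $i\le g$.

For $i>g$ we have $\operatorname{Fitt}_i(X)=R$, and we work at level $k=1$. By Lemma 3.3, it is enough to find $n$ with $\nu(n)=i$ and $S(n)=0$.

Suppose that $S(n)\ne0$ for some $n$. Proposition 2.4 and the two parts of Lemma 3.8 give a prime $\ell\nmid n$ with $f_\ell(S(n))=0$ and $f_\ell(D(n))\ne0$. Then $S^\ell(n)=S(n)$ by Proposition 2.2(b), so $S(n\ell)=S(n)$. We may thus adjoin any number of primes without changing the group, and then kill it with $\dim S(n)$ more by Proposition 2.6. Starting from $n=1$, this settles the case $g>0$.

Let $g=0$ and $i\ge2$. Use the notation of (4) with $n=1$ and $e=0$, so that $S^\ell(1)=\mathbb Fx_\ell$. If $b(\ell,\ell)=0$ for some $\ell\in\mathcal Q$, then $\dim S(\ell)=1$, and the previous paragraph applies starting from $n=\ell$. Otherwise, use Lemma 3.8(b) to choose $i$ primes in succession, each killing the classes $x_\ell$ of the earlier ones. Their matrix $b$ is triangular with non-zero diagonal, so their product $d$ satisfies $S(d)=0$ by Lemma 2.5. ∎

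**Remark 3.10.** Equality for $(g,i)=(0,1)$ would require a prime $\ell$ with $f_\ell(x_\ell)\ne0$. When $e=0$, the class $x_\ell$ is ramified at $\ell$ and does not stay in a fixed finite group as $\ell$ varies. Neither the Chebotarev arguments above nor those of [Ang] address this condition.

## 4. Selmer group of an elliptic curve

### 4.1. The structure formulas

Let $R$ be a discrete valuation ring, and suppose that $\Theta_i=0$ for all $i$ of one parity. Since $\Theta_r\ne0$, the inclusion of Theorem 3.4 is strict for $i=r+1,r+3,\dots$. For these indices, (6) gives
$$e_i=e_{i+1}=\tfrac12(\partial_{i-1}-\partial_{i+1}).$$
If instead (N1) holds, Theorem 3.7 gives
$$e_i=\partial_{i-1}-\partial_i\qquad(r<i\le g).$$

Take for $T$ the Tate module of an elliptic curve twisted by a character $\chi$. These are then the two formulas behind [Ang, Theorem 1.5], for $\chi^2=1$ and $\chi^2\ne1$ respectively. That application also needs the primitivity of Kato's Kolyvagin system, the comparison of its $\delta_n$ with the Kurihara numbers, and their functional equation. These inputs, treated in [Ang, §4], are independent of the theorems proven here, and we do not revisit them.

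### 4.2. An example

**Example 4.1.** We show that the proviso in Theorem 3.4(iii) is necessary. Let $E$ be the curve 11a1, let $R=\mathbb Z/7^4$ and $T=E[7^4]$, and use the primes of $\mathcal P_4$ at level $k=4$. The $7$-adic representation is surjective and $\#E(\mathbb F_7)=10$. So the classical Selmer structure satisfies (H1)–(H8) with $q=7$ and $F=\mathbb Q$. Its Selmer group is zero.

For this structure, let $x_\ell\in S^\ell(1)$ be the class with $s_\ell(x_\ell)=1$. The Weil pairing identifies $T^*$ with $T$ and makes the local pairings symmetric. By reciprocity, the matrix $B=(f_\ell(x_{\ell'}))$ is alternating. Any $j$ of the classes $x_\ell$ are independent modulo $7$, so together they map $G_L$ onto $T^j$. By the Chebotarev theorem, we can choose $\ell_1,\dots,\ell_4$ in succession so that $f_{\ell_2}(x_{\ell_1})\in7^2R^\times$, while $\ell_3$ and $\ell_4$ each kill the classes of the earlier primes.

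Define $\mathcal F$ by imposing the transverse condition at $\ell_1$ and $\ell_2$, and the condition $f_{\ell_3}+7^3s_{\ell_3}=0$ at $\ell_3$. These conditions are free direct summands of rank one, so $\mathcal F$ is again cartesian of core rank zero. For $\mathcal F$, the group $S(n)$ is the kernel of the submatrix of $B$ indexed by the primes dividing $\ell_1\ell_2\ell_3n$, with $7^3$ added to the diagonal entry at $\ell_3$.

Thus $X$ has invariants $(3,2,2)$, and $S(\ell_4)$ has invariants $(4,3,2,2)$. The element $\delta_{\ell_4}=0$ generates $\Theta_1=\operatorname{Fitt}_1(X)=0$, so (iii) without its proviso holds for $i=2$. However, when $\nu(n)=2$ the matrix has size five and is alternating modulo $7^3$. Its determinant is divisible by $7^3$, so $\operatorname{length}S(n)\ge3$. Hence
$$\Theta_2\subset7^3R\subsetneq7^2R=\operatorname{Fitt}_2(X).$$
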